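\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\IS}{\mathcal{IS}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\title{A short proof of the decomposition theorem for invertible
substitutions on three letters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Tan, Wen and Zhang proved that an invertible substitution on three
letters becomes a product of permutations and Fibonacci substitutions
once it is conjugated by a suitable common prefix or suffix of its
three images. We give a short, self-contained proof. The graph that
precedes the last Stallings fold has two vertices and four edges, and
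it shows that some letter is always followed, or always preceded, by
one and the same other letter. A Fibonacci factor can then be removed,
and the theorem follows by induction.
\end{abstract}

\section{Introduction}

A substitution is invertible when it extends to an automorphism of the
free group. On two letters, Wen and Wen \cite{WW} showed that every
such substitution is a product of permutations and Fibonacci
substitutions; another proof is due to Ei and Ito \cite{EI}. On three
letters this is false, and the monoid of invertible substitutions is
not even finitely generated \cite{WZ}.

Tan, Wen and Zhang \cite{TWZ} (see also \cite{TWZ2}) found that the
decomposition survives on three letters if one allows a conjugation
(Theorem \ref{main} below). Their proof, the only one we know of,
looks for a Fibonacci factor on the right, that is, for an image of a
letter which is a prefix or a suffix of another image. It uses
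Nielsen's cancellation theory and a non-invertibility criterion from
\cite{WZ} to reach two families of triples, and then controls the
cancellations in each family through a series of case analyses.

In this paper we look for a Fibonacci factor on the left. Its
existence depends only on the factors of length two in the image of
the substitution, and these can be read in a graph with four edges.
The whole case analysis is reduced to the position of one edge
(Proposition \ref{forced}). Apart from the uniqueness of reduced words
in a free group, no outside result is needed.

Several ingredients are borrowed. Folds were introduced by Stallings
\cite{St}; see Wade \cite{Wa} for their use in factoring arbitrary
automorphisms. The idea of reading factors of length two in the graph
preceding the last fold comes from the proof of Whitehead's cut-vertex
lemma by Heusener and Weidmann \cite{HW}, who call such a graph an
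almost-rose. Removing a forced letter is a standard device for
Sturmian morphisms \cite[Chapter 2]{Lo}, and the final shortening of
the conjugating word follows \cite{TWZ}. What we add is the
observation that for a substitution the almost-rose is strongly
connected, and that on three letters this forces a letter.

\section{Preliminaries and notations}

Let $A=\{a,b,c\}$. We write $A^*$ for the free monoid and $\Gamma_A$
for the free group on $A$, and $\varepsilon$ for the empty word.
Elements of $\Gamma_A$ are regarded as reduced words, and $|w|$ is the
length of $w$.

A substitution $\sigma$ is an endomorphism of $A^*$, written as the
triple $(\sigma(a),\sigma(b),\sigma(c))$ of its \emph{images}. The
invertible substitutions form a monoid $\IS(A^*)$. Put
$$|\sigma|=\sum_{x\in A}|\sigma(x)|,\qquad
|\sigma|_{\min}=\min_{x\in A}|\sigma(x)|.$$
If $\sigma$ is invertible, its images are non-empty and each letter
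occurs in one of them. In particular $|\sigma|\ge 3$, with equality
only when $\sigma$ is a permutation of $A$.

\bigskip
\noindent{\bf $\bullet$ Fibonacci and simple substitutions}

\medskip
For distinct letters $x,y$, the \emph{Fibonacci substitutions}
$r_{x,y}$ and $l_{x,y}$ fix the two letters other than $x$ and satisfy
$$r_{x,y}(x)=xy,\qquad l_{x,y}(x)=yx.$$
They are invertible.

\begin{definition}
A substitution is \emph{simple} if it is a product of permutations and
Fibonacci substitutions.
\end{definition}

Equivalently, it lies in the monoid generated by $(b,a,c)$, $(c,b,a)$,
$(ab,b,c)$ and $(ba,b,c)$, which is the definition in \cite{TWZ}.
These substitutions are called tame in \cite{B+}.

\bigskip
\noindent{\bf $\bullet$ Inner automorphisms}

\medskip
For $w\in\Gamma_A$ let $I_w(u)=wuw^{-1}$. For $v,w\in\Gamma_A$ and any
endomorphism $f$ of $\Gamma_A$,
\begin{equation}\label{inner}
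I_v\circ I_w=I_{vw},\qquad f\circ I_v=I_{f(v)}\circ f.
\end{equation}

\bigskip
\noindent{\bf $\bullet$ Graphs and folds}

\medskip
A \emph{graph} is a finite directed graph with a base vertex and with
edges labelled by letters of $A$; loops and multiple edges are
allowed. A path may cross an edge labelled $x$ forwards, reading $x$,
or backwards, reading $x^{-1}$. It is \emph{directed} if all its steps
are forwards. A graph is \emph{strongly connected} if there is a
directed path from any vertex to any other. The \emph{rose} $R$ has
one vertex and three loops, labelled $a,b,c$.

Suppose that two distinct edges have the same label, and have the same
initial vertex or the same terminal vertex. To \emph{fold} them is to
identify them, together with their corresponding endpoints. A fold
removes one edge and at most one vertex. It sends paths to paths with
the same label, and directed paths to directed paths, so it preserves
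strong connectivity.

\bigskip
\noindent{\bf $\bullet$ Substitution matrix}

\medskip
The $(x,y)$ entry of the matrix $M_\sigma$ counts the occurrences of
$x$ in $\sigma(y)$. Thus $M_\sigma$ describes the action of $\sigma$
on the abelianization of $\Gamma_A$. The \emph{non-negative elementary
matrices} are the matrices of the permutations and of the Fibonacci
substitutions.

\section{Main theorems}

Both theorems of this section are due to Tan, Wen and Zhang
\cite[Theorems 3.1 and 3.2]{TWZ}.

\begin{thm}\label{main}
For every $\sigma\in\IS(A^*)$ one can find $w\in\Gamma_A$ with the
following two properties.

(1) The automorphism $I_w\circ\sigma$ is a simple substitution.

(2) Either $w\in A^*$ and $w$ is a common suffix of
$\sigma(a),\sigma(b),\sigma(c)$, or $w^{-1}\in A^*$ and $w^{-1}$ is a
common prefix of these words.
\end{thm}

The method can be seen on one of the examples of \cite{TWZ}.

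\begin{example}
The substitution $\sigma=(ab,acb,acc)$ is not simple, since none of
its images is a prefix or a suffix of another. In a product of these
images, the only letter that can follow $b$ is $a$. Move the initial
$a$ of each image to the end, and then erase the $a$ after each $b$:
$$I_{a^{-1}}\circ\sigma=(ba,cba,cca)=r_{b,a}\circ(b,cb,cca).$$
Three more erasures give
$(b,cb,cca)=l_{a,c}\circ l_{a,c}\circ r_{c,b}\circ(b,c,a)$.
\end{example}

\begin{rmk}
On four letters the theorem fails for $(ab,acb,acc,d)$, as observed in
\cite{TWZ}. The only step below that does not carry over to larger
alphabets is Proposition \ref{forced}.
\end{rmk}

Passing to the abelianization gives the second theorem.

\begin{thm}\label{matrix}
The matrices of the invertible substitutions on $A$ are exactly the
finite products of non-negative elementary $3\times3$ matrices.
\end{thm}

\section{Proofs}

The first lemma is the usual folding argument \cite{St,HW}, with
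attention paid to the directions of the edges.

\begin{lem}\label{last}
Let $\sigma\in\IS(A^*)$ not be a permutation. There is a strongly
connected graph $G$, with two vertices and four edges, such that one
fold turns $G$ into $R$ and every word of $\sigma(A^*)$ labels a
directed path in $G$.
\end{lem}

\begin{proof}
Let $G_0$ consist of three directed cycles which meet only at the base
vertex and spell $\sigma(a),\sigma(b),\sigma(c)$ from there. It is
strongly connected, with $|\sigma|$ edges and $|\sigma|-2\ge2$
vertices, and every word of $\sigma(A^*)$ labels a directed path in
it. Fold as long as possible, obtaining $G_0,G_1,\dots,G_n$.

We check that $G_n=R$. Since $\sigma$ maps $\Gamma_A$ onto itself,
each letter $x$ is equal in $\Gamma_A$ to the label of a closed path
at the base vertex of $G_0$, and hence of $G_n$. Take a shortest such
path in $G_n$. As no fold is possible, two consecutive steps with
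inverse labels would cross one edge back and forth, and could be
deleted. So the label is reduced, and the path is a single loop
labelled $x$. Thus the base vertex carries loops labelled $a,b,c$. Any
further edge at this vertex would allow a fold, and $G_n$ is
connected, so $G_n=R$. In particular $n\ge1$.

The number of edges minus the number of vertices never increases under
a fold. It equals $2$ for both $G_0$ and $R$, hence also for
$G=G_{n-1}$. This graph has four edges, so it has two vertices. It
inherits the remaining properties from $G_0$.
\end{proof}

\begin{definition}
A letter $x$ is \emph{always followed by} a letter $y$ in a set of
words if every two-letter factor of these words that begins with $x$
is $xy$. It is \emph{always preceded by} $y$ if every two-letter
factor that ends with $x$ is $yx$.
\end{definition}

\begin{prp}\label{forced}
Let $\sigma\in\IS(A^*)$ not be a permutation. There are letters
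$x\ne y$ such that, in $\sigma(A^*)$, the letter $x$ is always
followed by $y$ or always preceded by $y$.
\end{prp}

\begin{proof}
It suffices to prove this for the labels of the directed paths in the
graph $G$ of Lemma \ref{last}. Reversing all edges exchanges
``followed'' and ``preceded'', so we may assume that the two edges to
be folded have the same initial vertex $P$. Let $Q$ be the other
vertex. The fold identifies $P$ with $Q$, so one of these edges ends
at $P$ and the other at $Q$. By strong connectivity, a third edge goes
from $Q$ to $P$. After renaming the letters, $G$ therefore consists of
$$P\xrightarrow{\ a\ }P,\qquad P\xrightarrow{\ a\ }Q,\qquad
Q\xrightarrow{\ b\ }P,$$
and one edge labelled $c$.

If the edge $c$ starts at $Q$, all edges leaving $P$ are labelled $a$,
so $b$ is always followed by $a$.

If it ends at $P$, the only edge entering $Q$ is labelled $a$, so $b$
is always preceded by $a$.

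Otherwise it goes from $P$ to $Q$. The only edge leaving $Q$ is then
labelled $b$, so $c$ is always followed by $b$.
\end{proof}

\begin{lem}\label{step}
Let $\sigma\in\IS(A^*)$ not be a permutation. There are
$z\in\Gamma_A$, a Fibonacci substitution $f$ and $\sigma'\in\IS(A^*)$
such that
$$I_z\circ\sigma=f\circ\sigma',\qquad |\sigma'|<|\sigma|.$$
\end{lem}

\begin{proof}
Take $x,y$ from Proposition \ref{forced}, and suppose that $x$ is
always followed by $y$. If no image of $\sigma$ ends with $x$, put
$z=\varepsilon$. If some image ends with $x$, then all three begin
with $y$, because any image can follow any image in $\sigma(A^*)$. In
that case write $\sigma=(yu_1,yu_2,yu_3)$ and put $z=y^{-1}$. Then
$I_z\circ\sigma=(u_1y,u_2y,u_3y)$, and $u_iy$ is a factor of
$(yu_i)^2\in\sigma(A^*)$ which does not end with $x$.

In both cases $I_z\circ\sigma$ is a substitution of length $|\sigma|$
in whose images each occurrence of $x$ has a $y$ immediately after it.
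Erasing these occurrences of $y$ gives a substitution $\sigma'$ with
$I_z\circ\sigma=r_{x,y}\circ\sigma'$. This equality shows that
$\sigma'$ is invertible, and $|\sigma'|<|\sigma|$ because $x$ occurs
in some image.

If $x$ is always preceded by $y$, the mirror argument applies, with
$z\in\{\varepsilon,y\}$ and $f=l_{x,y}$.
\end{proof}

The last lemma is a form of the classical description of conjugate
words (compare \cite[Lemma 4.4]{TWZ}). It serves only to obtain
property (2).

\begin{lem}\label{conj}
Let $w\in\Gamma_A$, and suppose that $\sigma$ and $I_w\circ\sigma$
both belong to $\IS(A^*)$. Put $n=|w|$. Then either $w$ is a suffix of
$\sigma(x)^n$ for all $x\in A$, or $w^{-1}$ is a prefix of
$\sigma(x)^n$ for all $x\in A$.
\end{lem}

\begin{proof}
We may assume $w\ne\varepsilon$. Let $u=\sigma(x)$ and $v=wuw^{-1}$.
These words lie in $A^*$ and have the same abelianization, so
$|u|=|v|\ge1$.

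If $w$ ends with a letter of $A$, the left side of $wu^n=v^nw$ is
reduced as written. The right side is written with equally many
symbols, so it is the same reduced word. Hence $w$ is a suffix of
$u^n$. Otherwise $w^{-1}$ begins with a letter of $A$, and the same
reasoning applied to $u^nw^{-1}=w^{-1}v^n$ shows that $w^{-1}$ is a
prefix of $u^n$. Which case occurs does not depend on $x$.
\end{proof}

\bigskip
\noindent\textbf{Proof of Theorem \ref{main}:}

\medskip
By Lemma \ref{conj}, it is enough to find $w\in\Gamma_A$ such that
\begin{equation}\label{claim}
I_w\circ\sigma\ \text{ is simple}\qquad\text{and}\qquad
|w|<|\sigma|_{\min}.
\end{equation}
We use induction on $|\sigma|$. For a permutation, take
$w=\varepsilon$. Otherwise write $I_z\circ\sigma=f\circ\sigma'$ as in
Lemma \ref{step}. By induction, $I_v\circ\sigma'$ is simple for some
$v$. Put $w=f(v)z$. By (\ref{inner}),
$$I_w\circ\sigma=I_{f(v)}\circ f\circ\sigma'
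=f\circ(I_v\circ\sigma'),$$
which is simple. If $|w|<|\sigma|_{\min}$, we are done.

Suppose that $|w|\ge|\sigma|_{\min}$. Let $\sigma(x)$ be a shortest
image and let $y\ne x$ be another letter. By Lemma \ref{conj}, powers
of $\sigma(x)$ and $\sigma(y)$ have a common suffix or a common prefix
of length $|w|\ge|\sigma(x)|$. Hence $\sigma(y)=t\,\sigma(x)$ or
$\sigma(y)=\sigma(x)\,t$ for some $t\in A^*$. Replacing the image
$\sigma(y)$ by $t$ gives a substitution $\rho$ with
$\sigma=\rho\circ g$, where $g=r_{y,x}$ or $g=l_{y,x}$ respectively.
So $\rho$ is invertible, $|\rho|<|\sigma|$ and
$|\rho|_{\min}\le|\sigma|_{\min}$. By induction there is $w'$ such
that $I_{w'}\circ\rho$ is simple and $|w'|<|\rho|_{\min}$. Then
$I_{w'}\circ\sigma=(I_{w'}\circ\rho)\circ g$ is simple, and $w'$
satisfies (\ref{claim}). \hfill$\Box$

\bigskip
\noindent\textbf{Proof of Theorem \ref{matrix}:}

\medskip
Inner automorphisms act trivially on the abelianization. By Theorem
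\ref{main}, the invertible substitutions therefore have the same set
of matrices as the simple ones. Since
$M_{\sigma\circ\tau}=M_\sigma M_\tau$, this is the set of finite
products of non-negative elementary matrices. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{B+} V. Berth\'e, C. De Felice, F. Dolce, J. Leroy, D. Perrin,
C. Reutenauer and G. Rindone, Maximal bifix decoding,
arXiv:1308.5396.

\bibitem{EI} H. Ei and S. Ito, Decomposition theorem on invertible
substitutions, \emph{Osaka J. Math.} 35 (1998), 821--834.

\bibitem{HW} M. Heusener and R. Weidmann, A remark on Whitehead's
cut-vertex lemma, \emph{J. Group Theory} 22 (2019); arXiv:1805.12357.

\bibitem{Lo} M. Lothaire, \emph{Algebraic Combinatorics on Words},
Cambridge University Press, 2002.

\bibitem{St} J. R. Stallings, Topology of finite graphs,
\emph{Invent. Math.} 71 (1983), 551--565.

\bibitem{TWZ} B. Tan, Z.-X. Wen and Y. Zhang, Decomposition theorem
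for invertible substitutions on three-letter alphabet,
arXiv:math/0210262 (2002).

\bibitem{TWZ2} B. Tan, Z.-X. Wen and Y. Zhang, Invertible
substitutions on a three-letter alphabet, \emph{C. R. Acad. Sci.
Paris, Ser. I} 336 (2003), 111--116.

\bibitem{Wa} R. D. Wade, Folding free-group automorphisms,
arXiv:1111.6794.

\bibitem{WW} Z.-X. Wen and Z.-Y. Wen, Local isomorphisms of invertible
substitutions, \emph{C. R. Acad. Sci. Paris, S\'er. I} 318 (1994),
299--304.

\bibitem{WZ} Z.-X. Wen and Y. Zhang, Some remarks on invertible
substitutions on three letter alphabet, \emph{Chinese Sci. Bull.} 44
(1999), 1755--1760.

\end{thebibliography}

\end{document}
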